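\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Maximizing the fundamental Laplace--Neumann eigenvalue\\ on convex quadrilaterals of given perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first nonzero Laplace--Neumann eigenvalue and the perimeter of a convex polygon with at most four sides satisfy $P^2\mu_1\le16\pi^2$, with equality only for squares and equilateral triangles. This is the quadrilateral case of a conjecture of Laugesen, Polterovich and Siudeja, and it strengthens the fixed-area theorem of Endo and Osting. The inequality fails for some nonconvex quadrilaterals. The proof uses a Rayleigh--Ritz criterion that treats all affine images of a polygon at once. The two remaining parameters are covered by three explicit trial spaces.
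\end{abstract}
\maketitle

\section{Introduction}

Among planar domains of given area, the disk has the largest first nonzero Laplace--Neumann eigenvalue $\mu_1$ \cite{Sz,We}. If the perimeter $P$ is prescribed instead, the disk is beaten by the square and the equilateral triangle, which give the same value. A conjecture going back to Laugesen, Polterovich and Siudeja \cite[Problem 9.2]{LS}, \cite[Conjecture 1.1]{HLL} asserts that
\begin{equation}\label{e:conj}
P(\Omega)^2\mu_1(\Omega)\le16\pi^2
\end{equation}
for every bounded convex planar domain. Laugesen and Siudeja \cite{LS} proved this for triangles, and Dai and Sun \cite{DS} extended their result to the harmonic mean of $\mu_1$ and $\mu_2$. Henrot, Lemenant and Lucardesi \cite{HLL} proved \eqref{e:conj} for convex domains with two axes of symmetry and, following a remark of Funano and Colesanti, for centrally symmetric ones. For parallelograms see also \cite{Ra,LR}.

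For polygons of given area much more is known. Endo and Osting \cite{EO} showed by a certified computation that the square is the unique maximizer among convex quadrilaterals. Luo and Xie \cite{LX} then proved that the regular $n$-gon is the unique maximizer among simple $n$-gons for every $n$, and Wang \cite{Wa} gave an independent proof with a stability estimate. These results do not give \eqref{e:conj} for quadrilaterals, because the isoperimetric inequality points in the wrong direction. We prove this case, with no symmetry assumption.

\begin{theorem}\label{t:main}
Let $\Omega$ be a convex polygon with at most four sides. Then $P(\Omega)^2\mu_1(\Omega)\le16\pi^2$, with equality if and only if $\Omega$ is a square or an equilateral triangle.
\end{theorem}

Every quadrilateral other than the square has $16|\Omega|<P(\Omega)^2$. Theorem~\ref{t:main} therefore improves the bound $|\Omega|\mu_1\le\pi^2$ of \cite{EO} by the full isoperimetric ratio:
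\[
|\Omega|\,\mu_1(\Omega)\le\pi^2\,\frac{16|\Omega|}{P(\Omega)^2}.
\]
The equilateral triangle, a limit of convex quadrilaterals, shows that no higher power of this ratio is possible. In contrast with the fixed-area problem, convexity is also necessary.

\begin{proposition}\label{p:nonconvex}
There are simple nonconvex quadrilaterals with $P^2\mu_1>16\pi^2$.
\end{proposition}

We do not prove \eqref{e:conj} for general convex domains.

\subsection*{Outline of the paper}
Section~\ref{s:param} describes the affine classes of convex quadrilaterals by two parameters and divides them into three regions. Section~\ref{s:RR} gives a criterion for \eqref{e:conj} to hold on a whole affine class. In Section~\ref{s:cubic} we verify it in the middle region with cubic polynomials. Section~\ref{s:square} corrects a second pair of cubics so that they become exact at the square. Section~\ref{s:triangle} treats the classes near the triangles and completes the proofs.

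Several ingredients come from earlier work. The separation of affine and bilinear parameters is in \cite{EO}. The diagonal model below and the covariance bound on the affine distortion are used in \cite{Wa}. Transporting the difference between an exact eigenfunction and an explicit approximation is a device of \cite{LX,Wa}. The trial functions of Section~\ref{s:triangle} extend those of \cite{LS}.

\subsection*{Numerical input}
The proof uses the expansion of some explicit polynomials in two variables (Appendix~\ref{a:poly}) and the first terms of some explicit power series (Appendix~\ref{a:cap}). No box covering or eigenvalue solver is involved. Decimals in definitions are exact. Tabulated coefficients are correct to one unit in the last displayed place, and the stated inequalities allow for this error.

\section{Parameterization of affine classes}\label{s:param}

Taking the diagonals as coordinate axes, we see that every convex polygon with at most four sides is an affine image of the polygon $Q=Q_{\beta,\gamma}$ with vertices
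\[
(\beta\pm1,0),\quad(0,\gamma\pm1),\qquad 0\le\gamma\le\beta\le1,\quad\gamma<1 .
\]
Parallelograms have $\beta=0$ and triangles have $\beta=1$. Put
\[
s=\beta^2,\quad t=\gamma^2,\quad r=\tfrac12(s+t),\quad q=\tfrac12(s-t),\quad p=\beta\gamma,\quad w=p^2=r^2-q^2,
\]
and abbreviate
\[
[x_0,x_1,x_2]:=\begin{pmatrix}x_0+qx_1&-px_2\\-px_2&x_0-qx_1\end{pmatrix}.
\]
The eigenvalues of this matrix are $x_0\pm(q^2x_1^2+p^2x_2^2)^{1/2}$, so
\begin{equation}\label{e:eig}
\bigl\|[x_0,x_1,x_2]-x_0I\bigr\|\le r\max(|x_1|,|x_2|).
\end{equation}
We write $\av{\cdot}$ and $\Var$ for the mean and variance over $Q$. Integration over the four quadrants gives
\begin{equation}\label{e:mom}
\av{x^iy^j}=\frac{i!\,j!}{2\,(i+j+2)!}\bigl((\beta+1)^{i+1}-(\beta-1)^{i+1}\bigr)\bigl((\gamma+1)^{j+1}-(\gamma-1)^{j+1}\bigr).
\end{equation}
In particular, the covariance matrix of $Q$ is $\Sigma=\frac1{18}[3+r,1,2]$.

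Every affine image of $Q$ is congruent to $\Gamma^{-1/2}Q$ for some matrix $\Gamma\succ0$. Its eigenvalue and perimeter are
\[
\mu(\Gamma)=\inf_u\frac{\cE_\Gamma(u)}{\Var u},\quad\text{where }\cE_\Gamma(u):=\av{\nabla u\cdot\Gamma\nabla u},
\qquad P(\Gamma)=\sum_{\mathbf e}(\mathbf e^\top\Gamma^{-1}\mathbf e)^{1/2}.
\]
Here $u$ ranges over the nonconstant functions in $H^1(Q)$, and $\mathbf e$ over the sides of $Q$.

\begin{lemma}[Perimeter bound]\label{l:per}
Let $\omega=(1-s)(1-t)=1-2r+w$ and $\chi=\omega/(8-8w+\omega)$, and put
\[
T=\frac{3}{2(8+\omega+8w\chi)}\,[3+r,\ 1,\ 2+6\chi].
\]
Then $P(\Gamma)^2\le32\tr(T\Gamma^{-1})$ for all $\Gamma\succ0$, and $0\prec T\preceq\frac{27}8\Sigma$.
\end{lemma}

\begin{proof}
For $\epsilon,\epsilon'=\pm1$, give the side $\mathbf e=(\beta+\epsilon,-\gamma-\epsilon')$ the weight $\nu=4-(1-\epsilon\beta)(1-\epsilon'\gamma)>0$. The weights sum to $12$. By Cauchy--Schwarz, the first assertion holds with $T=\frac38\sum\mathbf e\mathbf e^\top/\nu\succ0$. The two sides with $\epsilon\epsilon'=\pm1$ contribute
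\[
\frac{2}{8+\omega\mp8p}\begin{pmatrix}(3+s)(1\mp p)&\mp(2-2w+\omega)\\ \mp(2-2w+\omega)&(3+t)(1\mp p)\end{pmatrix}
\]
to the sum, which gives the stated formula. Finally, $8+\omega+8w\chi=8+\chi(8+\omega)\ge8(1+\chi)$, and by \eqref{e:eig},
\[
(1+\chi)[3+r,1,2]-[3+r,1,2+6\chi]=\chi[3+r,1,-4]\succeq0.\qedhere
\]
\end{proof}

\subsection*{Three regions}
We divide the parameters as follows:
\[
\text{(I)}\ \ r\le\tfrac18;\qquad
\text{(II)}\ \ \tfrac18\le r\le\min(0.46,\ 0.31+0.71w);\qquad
\text{(III)}\ \ s\ge0.62-\tfrac8{23}t .
\]
These regions cover all cases. Indeed, suppose that (III) fails. Then $t<0.46$, because $t\le s$. Hence $2r<0.62+\frac{15}{23}t<0.92$, and
\[
2r-1.42w=s(1-1.42t)+t\le0.62+t\bigl(\tfrac{15}{23}-1.42\cdot0.46\bigr)\le0.62 .
\]

\section{A Rayleigh--Ritz criterion and the strategy of proof}\label{s:RR}

The following criterion applies to any reference polygon $Q$, with covariance matrix $\Sigma$.

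\begin{proposition}\label{p:crit}
Let $k>0$ and $\kappa>1$. Let $T\succ0$ satisfy
\begin{equation}\label{e:T}
k^2P(\Gamma)^2\le16\pi^2\tr(T\Gamma^{-1})\quad\text{for all }\Gamma\succ0,\qquad\kappa T\prec k^2\Sigma .
\end{equation}
Suppose that a matrix $\Gamma_0\succ0$ and a subspace $V\subset H^1(Q)$ have these properties:
\begin{enumerate}
\item[(i)] $\cE_{\Gamma_0}(u)\le k^2\Var u$ for all $u\in V$;
\item[(ii)] $\tr(T\Gamma_0^{-1})\le1$;
\item[(iii)] for every $n\in\mathbb R^2$ there is a nonconstant $u\in V$ with
\[
\av{(n\cdot\nabla u)^2}\le(1-\kappa^{-1})\,(n^\top\Gamma_0^{-1}n)\,\cE_{\Gamma_0}(u).
\]
\end{enumerate}
Then $P(\Gamma)^2\mu(\Gamma)\le16\pi^2$ for every $\Gamma\succ0$. Equality is possible only if $\Gamma$ is a multiple of $\Gamma_0$ and equality holds in \textup{(ii)}.
\end{proposition}

\begin{proof}
Scale $\Gamma$ so that $\mu(\Gamma)=k^2$. It suffices to show that $\tr(T\Gamma^{-1})\le1$. Testing with linear functions gives $\Gamma\succeq k^2\Sigma\succ\kappa T$. After a linear change of variables we may assume that $\Gamma_0=I$ and $\Gamma=\diag(\lambda_1,\lambda_2)$, with $\lambda_1\le\lambda_2$.

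If $\lambda_1\ge1$, then $\tr(T\Gamma^{-1})\le\tr T\le1$, with equality only in the case stated.

Let $\lambda_1<1$, and take $u$ from (iii) for $n=(0,1)$. By (i), $\cE_\Gamma(u)\ge k^2\Var u\ge\cE_I(u)$. Therefore
\[
1\le\kappa^{-1}\lambda_1+(1-\kappa^{-1})\lambda_2 ,
\]
and in particular $\lambda_2>\lambda_1$. Since $T_{11}<\lambda_1/\kappa$, we obtain
\[
\tr(T\Gamma^{-1})\le\frac{T_{11}}{\lambda_1}+\frac{1-T_{11}}{\lambda_2}<\frac1\kappa+\frac{\kappa-\lambda_1}{\kappa\lambda_2}\le1.\qedhere
\]
\end{proof}

In each region $V$ will be two-dimensional, and $\Gamma_0$ will be chosen so that the two Ritz values nearly coincide. Condition (iii) ensures that their splitting under any further affine distortion outweighs the gain in perimeter.

In regions (I) and (II) we take $T$ from Lemma~\ref{l:per}, with $k^2=\pi^2/2$ and $\kappa=1.46$. Then \eqref{e:T} holds because $1.46<4\pi^2/27$. There we verify (iii) through the stronger condition
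\begin{equation}\label{e:mean}
\cE_{\Gamma_0}(u)\le\kappa\,\av{\nabla u}\cdot\Gamma_0\av{\nabla u}\qquad(u\in V),
\end{equation}
for a two-dimensional space $V$ containing no nonzero constant. To see that this suffices, normalize $\Gamma_0=I$ and $n=(0,1)$, and choose $0\ne u\in V$ with $\av{\partial_2u}=0$. Then $\av{(\partial_1u)^2}\ge|\av{\nabla u}|^2\ge\kappa^{-1}\cE_I(u)$, which is (iii).

\section{Cubic trial spaces on the reference quadrilateral}\label{s:cubic}

In region (I), put $d=1+\dfrac{2\pi^2}{5(12-\pi^2)}=2.85310\ldots$ and
\begin{equation}\label{e:I}
\begin{aligned}
U_1&=-x^3-3xy^2+3.6\beta x^2+1.4\gamma xy+(d-2.5s+3t)x,\\
\Gamma_0&=[\,1+0.6r-0.3w,\ \ 0.85-1.6r,\ \ 0.68\,].
\end{aligned}
\end{equation}
In region (II), put
\begin{equation}\label{e:II}
\begin{aligned}
U_1&=-6x^3-10xy^2+\beta(19x^2-2y^2)+2\gamma xy+(13-12s+9t)x+5py,\\
\Gamma_0&=[\,1+0.62r-0.24w,\ \ 0.69-0.68r+0.2w,\ \ 0.82-0.31r+0.25w\,].
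\end{aligned}
\end{equation}
In both cases $U_2$ is obtained from $U_1$ by exchanging $(x,\beta)$ with $(y,\gamma)$. Define the stiffness, mass and mean-gradient matrices
\[
K(\Gamma)_{ij}=\av{\nabla U_i\cdot\Gamma\nabla U_j},\qquad M_{ij}=\av{U_iU_j}-\av{U_i}\av{U_j},\qquad L_{ij}=\av{\partial_jU_i}.
\]
On the span of $U_1,U_2$, conditions (i) and \eqref{e:mean} say that the matrices
\[
F:=\tfrac{\pi^2}2M-K(\Gamma_0),\qquad E:=1.46\,L\Gamma_0L^\top-K(\Gamma_0)
\]
are positive semidefinite. By \eqref{e:mom} their entries are explicit polynomials. For \eqref{e:I} at $r=0$ we have $F=-\varepsilon I$, which defines the constant $\varepsilon=0.0023\ldots$

\begin{proposition}\label{p:poly}
In both regions $\Gamma_0\succ0$ and $\tr(T\Gamma_0^{-1})\le1$, with equality only at $r=0$. Moreover:
\begin{enumerate}
\item[(a)] in region \textup{(I)}, $F\succeq(0.06r-\varepsilon)I$ and $E\succeq0.37I$;
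\item[(b)] in region \textup{(II)}, $F\succeq0$ and $E\succeq0$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{a:poly}. By Proposition~\ref{p:crit}, it follows that $P^2\mu_1<16\pi^2$ on every affine class in region (II).

\section{The inequality near the parallelograms}\label{s:square}

In region (I) we must remove the error $\varepsilon$. Let
\[
\rho(z)=(d-1)\sin(\pi z/2)-dz+z^3,\qquad -1\le z\le1 .
\]
Then $\rho(\pm1)=0$, and by the choice of $d$ the even function $\rho'$ is orthogonal to all cubic polynomials. Integrating by parts and using parity, we see that $\rho$ is orthogonal to $1,z,z^2,z^4$. The mean of $\rho'^2$ is
\[
\sigma_1=(d-1)^2(\pi^2/8-1)-\tfrac45<0.0026 .
\]

Put $b=(\beta+\gamma)/2$ and $c=(\beta-\gamma)/2$, so that $b^2+c^2=r$. In the coordinates $X=x-y-c$ and $Y=x+y-b$, the quadrilateral $Q$ is the image of $[-1,1]^2$ under
\[
X=u(1+bv),\qquad Y=v(1+cu),\qquad\text{with Jacobian }J=1+bv+cu .
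\]
Up to an affine function,
\[
U_1-U_2=-X^3+3.6bXY+c(1.1Y^2-0.5X^2).
\]
The same holds for $U_1+U_2$ with $(X,b)$ and $(Y,c)$ exchanged. For $\alpha\in\mathbb R^2$ set
\[
W=\alpha_1(U_1-U_2)+\alpha_2(U_1+U_2),\qquad R=\alpha_1\rho(u)+\alpha_2\rho(v),
\]
and let $V$ consist of the functions $W+R$.

\begin{proposition}\label{p:square}
In region \textup{(I)}, the space $V$ satisfies \textup{(i)} and \eqref{e:mean}.
\end{proposition}

\begin{proof}
Let $|\alpha|=1$, and write $\cF=\frac{\pi^2}2\Var-\cE_{\Gamma_0}$ for both the quadratic and the bilinear form. The coefficient vector of $W$ in the basis $U_1,U_2$ has squared length $2$. Hence
\begin{equation}\label{e:WW}
\cF(W)\ge0.12r-2\varepsilon .
\end{equation}
At $r=0$ the function $W+R$ is a Neumann eigenfunction of the square with eigenvalue $\pi^2/2$, so it lies in the kernel of $\cF$. Thus
\begin{equation}\label{e:zero}
\cF(W)=\cF(R)=-2\varepsilon,\qquad\cF(W,R)=2\varepsilon\qquad\text{at }r=0 .
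\end{equation}

\emph{The mixed term.} We have $J\nabla_{X,Y}u=(1+cu,-bu)$. If $f$ is a polynomial of degree at most three in $X,Y$, then $J\,\nabla f\cdot\Gamma_0\nabla u$ is a polynomial in $u,v$ of degree at most three in $u$. It is therefore orthogonal to $\rho'(u)$. The same applies to $v$. Hence
\begin{equation}\label{e:orth}
\cE_{\Gamma_0}(W,R)=0,\qquad\av{\nabla R}=0 .
\end{equation}
Also $\av R=0$, and $\av{R^2}$ does not depend on $b,c$.

Only the coefficient of $u^3$ in $JW$ contributes to $\av{W\rho(u)}$, and only that of $v^3$ contributes to $\av{W\rho(v)}$. Reading off these coefficients and normalizing by \eqref{e:zero}, we find
\[
\frac{\cF(W,R)}{2\varepsilon}=\alpha_1^2A(b,c)+\alpha_2^2A(c,b)-\alpha_1\alpha_2\,bc\,(2.2+1.2r),
\]
where
\[
A(b,c)=1+2b^2+\tfrac15b^4+c^2\bigl(\tfrac12-\tfrac{31}{30}b^2-\tfrac{11}{30}c^2\bigr)\ge1+2b^2 .
\]
Since $2.2+1.2r<4$, this gives $\cF(W,R)\ge2\varepsilon$.

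\emph{The energy of $R$.} Put $\mathbf g=(\alpha_1\rho'(u),\alpha_2\rho'(v))$, $\mathbf c=(b,c)$ and $\mathbf n=(v,u)$. Then $J=1+\mathbf c\cdot\mathbf n$ and $\nabla_{X,Y}R=\mathbf g-J^{-1}(\mathbf c\cdot\mathbf g)\mathbf n$. The even part of $J|\nabla_{X,Y}R|^2$ under $(u,v)\mapsto(-u,-v)$ is
\[
|\mathbf g|^2+\frac{(\mathbf c\cdot\mathbf g)^2|\mathbf n|^2}{1-(\mathbf c\cdot\mathbf n)^2}\le\frac{|\mathbf g|^2}{1-2r}.
\]
We have $|\nabla R|^2=2|\nabla_{X,Y}R|^2$, and $\Gamma_0\preceq(1+1.45r)I$ by \eqref{e:eig}. Hence
\[
\cE_{\Gamma_0}(R)\le2\sigma_1\frac{1+1.45r}{1-2r}\le2\sigma_1+0.024r<0.01 .
\]
At $r=0$ this energy equals $2\sigma_1$, so \eqref{e:zero} gives $\cF(R)\ge-2\varepsilon-0.024r$.

Combining these bounds with \eqref{e:WW}, we get $\cF(W+R)\ge0.096r\ge0$, which is (i). By \eqref{e:orth}, adding $R$ to $W$ leaves the mean gradient unchanged and raises the energy by less than $0.01$. So $W+R$ is nonconstant, and \eqref{e:mean} follows from $E\succeq0.37I$.
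\end{proof}

Proposition~\ref{p:crit} now proves \eqref{e:conj} in region (I). Equality requires that $r=0$ and that $\Gamma$ be a multiple of $I$, so it occurs only for squares.

\section{The inequality near the triangles}\label{s:triangle}

\subsection{The reference polygon}
In region (III), put
\[
m=\frac{1-\beta}{1+\beta},\qquad\hat m=\frac m{1+m},\qquad y_0=(1+m)\gamma\le1-m,\qquad z=y_0^2 .
\]
Here $s\ge0.46$. As a function of $s$, the number $m$ is convex and decreasing. It is below $0.192$ at $s=0.46$ and below $0.119$ at $s=0.62$. Thus $m\le0.119+0.16t$. Since $t\le0.8z$ when $m\ge0.119$, we get
\begin{equation}\label{e:m}
m\le\min(0.192,\ 0.119+0.128z).
\end{equation}

We replace $Q$ by its affine image with vertices $(-\sqrt3,0)$, $(0,\pm1)$ and $(\sqrt3m,y_0)$. This is an equilateral triangle $\triangle$ together with a triangular cap of area $m|\triangle|$. We take $k=2\pi/3$ and $\kappa=1.39$.

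Let $\mathbf a=(\sqrt3,\gamma)$ and $\mathbf j=(0,1)$. The sides are $(\sqrt3,\pm1)$ and $m\mathbf a+(\gamma\pm1)\mathbf j$. Cauchy--Schwarz with the weights $\frac13,\frac13,\frac{1\pm\gamma}6$ gives $P(\Gamma)^2\le36\tr(T\Gamma^{-1})$, where now
\[
2T=I+\frac{2m^2}{3(1-t)}\,\mathbf a\mathbf a^\top .
\]
The covariance matrix of Section~\ref{s:param} transforms into
\[
6\Sigma=I+\frac m3\bigl((1+m)\mathbf a\mathbf a^\top+\gamma(\mathbf a\mathbf j^\top+\mathbf j\mathbf a^\top)\bigr).
\]
From $1-t\ge1-s=4m/(1+m)^2$ we get $1+m-\frac{2m}{1-t}\ge\frac12(1-m^2)\ge0.48$. Therefore
\[
6\Sigma-2T\succeq\frac m3\begin{pmatrix}1.44&1.48\sqrt3\,\gamma\\1.48\sqrt3\,\gamma&2.48\,t\end{pmatrix}\succeq-\frac m4I\succeq-\frac m4\cdot2T .
\]
It follows that $k^2\Sigma\succeq\frac{4\pi^2}{27}\cdot0.952\,T\succ1.39\,T$, so \eqref{e:T} holds.

\subsection{The trial space}
Put $\phi=\pi y/3$ and $\theta=\pi\min(x,0)/\sqrt3$. Let $V$ be spanned by the real functions $u_1,u_2$ given by
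\[
u_1+iu_2=2e^{i\phi}\cos\theta-e^{-2i\phi}.
\]
On $\triangle$ these span the first Neumann eigenspace, with eigenvalue $k^2$ (see \cite{LS}). There they are orthogonal, with mean zero and mean square $\frac32$, and they transform as a vector under the symmetries of $\triangle$. Direct integration shows that $(\partial_yu_1)^2$ has mean $\frac34(1-\sigma)k^2$ on $\triangle$, where
\[
\sigma=\frac{243}{32\pi^2}=0.7694\ldots
\]
By symmetry, these values determine the stiffness matrix on $\triangle$ for every $\Gamma$.

On the cap the functions depend only on $y$. Write $u_j=f_j$ and $\partial_yu_j=kh_j$ there, so that
\[
f_1+if_2=2e^{i\phi}-e^{-2i\phi},\qquad h_1+ih_2=i(e^{i\phi}+e^{-2i\phi}).
\]
On the cap, $y$ has the triangular distribution on $[-1,1]$ with mode $y_0$. Denote the corresponding expectation by $\E$. The matrices of $(1+m)k^{-2}\cE_\Gamma$ and $(1+m)\Var$ on $V$ are
\begin{equation}\label{e:KM}
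\begin{aligned}
K(\Gamma)&=\tfrac32\bigl(\sigma\Gamma+\tfrac{1-\sigma}2(\tr\Gamma)I\bigr)+m\Gamma_{22}\,\E hh^\top,\\
M&=\tfrac32I+m\,\E ff^\top-m\hat m\,(\E f)(\E f)^\top .
\end{aligned}
\end{equation}
Put $\tau=\E\cos3\phi$, so that $\E|f|^2=5-4\tau$ and $\E|h|^2=2+2\tau$. Also put
\[
G_1=\E(h_2^2-h_1^2),\quad G_2=2\E h_1h_2,\quad H_1=\E(f_2^2-f_1^2),\quad H_2=2\E f_1f_2 .
\]

\begin{lemma}\label{l:cap}
Let $\ell(z)=0.568+3.568z-1.367z^2+0.22z^3$. For $0\le y_0\le1$:
\begin{gather*}
0\le\tau\le0.406,\qquad\ell(z)\le3-6\tau\le0.57+3.57z,\\
0\le\E f_2\le\E f_1\le1.3,\qquad|\E f|^2\le1.3+1.81z,\qquad2.6y_0\le2\,\E f_1\,\E f_2\le2.8y_0,\\
H_1\ge0,\qquad G_1\le2.68,\qquad1-z\le G_1-H_1\le1.94(1-z),\\
0.24y_0\le G_2\le\min(0.68y_0,\,0.3),\qquad2.9y_0\le H_2\le3.02y_0 .
\end{gather*}
\end{lemma}

The proof is in Appendix~\ref{a:cap}.

\subsection{Verification of the criterion}

\begin{proposition}\label{p:triangle}
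In region \textup{(III)} there is a matrix $\Gamma_0\succ0$ for which \textup{(i)--(iii)} hold. Equality in \textup{(ii)} occurs only for $m=0$, and then $\Gamma_0=I$.
\end{proposition}

\begin{proof}
\emph{Condition \textup{(i)}.} We solve $K(\Gamma_0)=M$ with
\[
\Gamma_0=\frac1\lambda\begin{pmatrix}1+\xi&\zeta\\\zeta&1-\xi\end{pmatrix}.
\]
Set
\begin{align*}
N(\xi)&=3+m(1-\xi)(2+2\tau),&D&=3+m(5-4\tau)-m\hat m|\E f|^2,\\
\tilde H_1&=H_1+\hat m\bigl((\E f_1)^2-(\E f_2)^2\bigr),&\tilde H_2&=H_2-2\hat m\,\E f_1\,\E f_2 .
\end{align*}
By \eqref{e:KM}, the three equations are
\begin{equation}\label{e:bal}
\lambda=\frac{N(\xi)}D,\qquad3\sigma\xi=m\bigl((1-\xi)G_1-\lambda\tilde H_1\bigr),\qquad3\sigma\zeta=m\bigl(\lambda\tilde H_2-(1-\xi)G_2\bigr).
\end{equation}
Lemma~\ref{l:cap} gives $N(0)\le D\le3+5m$, so $\frac34\le\lambda\le1$ for $0\le\xi\le1$.

At $\xi=0$ the right side of the second equation is nonnegative, because
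\[
G_1-H_1\ge1-z\ge1.8m\ge\tilde H_1-H_1\ge0 .
\]
At $\xi_+=m(2+2\tau)/D$ the right side is at most the left side. Indeed, since $N\ge3$ and $\tilde H_1\ge H_1\ge0$, this follows from
\[
3(G_1-H_1)+m(3-6\tau)G_1\le6.12-3.98z<6.48-2.75z\le3\sigma(2+2\tau).
\]
Hence there is a solution with $0\le\xi\le\xi_+\le m(2+2\tau)/N(0)\le0.153$. The third equation and Lemma~\ref{l:cap} then give
\begin{equation}\label{e:zeta}
0\le\zeta\le\frac{\lambda my_0(2.82-2.6\hat m)}{3\sigma}\le1.25\,\lambda\hat my_0\le0.163 .
\end{equation}
Thus $\eta:=(\xi^2+\zeta^2)^{1/2}\le0.224$, so $\Gamma_0\succ0$, and (i) holds with equality.

\emph{Condition \textup{(iii)}.} For a unit vector $n$, take $u=n_2u_1-n_1u_2$. We have $|h_1|=|\sin2\phi-\sin\phi|\le0.37$, $\E h_2^2\le2.82$ and $|\E h_1h_2|\le0.15$. Hence
\[
\Theta:=\tfrac23m\,\E(n_2h_1-n_1h_2)^2\le0.192\,(2-1.8n_2^2).
\]
By \eqref{e:KM} and $n^\top\Gamma_0^{-1}n\ge\lambda/(1+\eta)$,
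\[
\frac{\av{(n\cdot\nabla u)^2}}{(n^\top\Gamma_0^{-1}n)\,\cE_{\Gamma_0}(u)}
\le(1+\eta)\frac{\frac12(1-\sigma)+n_2^2\Theta}{1-\sigma\eta+(1-\xi)\Theta}
\le\frac{0.1153+n_2^2\Theta}{0.676+0.69\Theta}\le0.28 .
\]
The last step uses $(2-1.8n_2^2)(n_2^2-0.1932)\le0.38$. Since $0.28<1-1/1.39$, this proves (iii).

\emph{Condition \textup{(ii)}.} For $m=0$ we have $\Gamma_0=I$ and $\tr T=1$. Let $m>0$. Since $\xi,\zeta\ge0$,
\[
\tr(T\Gamma_0^{-1})\le\frac{N(\xi)}{D(1-\xi^2-\zeta^2)}\Bigl(1+\frac{m^2(3+t)}{3(1-t)}\Bigr).
\]
The bound $\xi\le\xi_+$ gives $N(\xi)+D\xi^2\le N(0)\le3(1+m)$. By \eqref{e:zeta} and $D\lambda^2\le N(\xi)$, we have $D\zeta^2\le4.69\,m\hat mz$. Finally,
\[
D-N(0)\ge m\bigl(\ell(z)-\hat m(1.3+1.81z)\bigr).
\]
So strict inequality in (ii) follows from
\begin{equation}\label{e:Psi}
\Psi(m,z):=m(1+m)\Bigl(3+\frac{4z}{(1+m)^2-z}\Bigr)+\frac m{1+m}(1.3+6.5z)<\ell(z).
\end{equation}

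The function $\ell$ is increasing and concave on $[0,1]$. The function $\Psi$ increases in $z$, and it increases in $m$ as long as $z\le1-m^2$. Put $z_*=0.808^2$. We use \eqref{e:m} in three ranges.
\begin{itemize}
\item For $0\le z\le0.57$, replace $m$ by $0.119+0.128z$, and then replace $(1+m)^2-z$ by its lower bound $1.252-0.714z$. Both terms of the resulting majorant are convex in $z$. Its endpoint values are below $0.54$ and $2.12$, while $\ell(0)=0.568$ and $\ell(0.57)>2.19$.
\item For $0.57\le z\le z_*$, the majorant $\Psi(0.192,z)$ is convex. Its endpoint values are below $2.12$ and $2.36$, while $\ell(z_*)>2.37$.
\item For $z\ge z_*$, we use $z\le(1-m)^2$ to get
\[
\Psi(m,z)\le(1+m)(1+m+m^2)+\hat m\bigl(1.3+6.5(1-m)^2\bigr).
\]
The right side increases on $[0,0.192]$, so it is at most $\Psi(0.192,z_*)<2.36<\ell(z)$.
\end{itemize}
This proves \eqref{e:Psi}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{t:main}]
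Propositions~\ref{p:poly}, \ref{p:square} and~\ref{p:triangle} verify the hypotheses of Proposition~\ref{p:crit} in all three regions. This proves the inequality. Equality in (ii) occurs only for $\beta=0$ and $\beta=1$. In both cases $\Gamma_0=I$, and the reference polygon is a square or an equilateral triangle, respectively. Conversely, with unit sides these have $\mu_1=\pi^2$ and $\mu_1=16\pi^2/9$, so both give equality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nonconvex}]
Take the reference polygon of this section with $y_0=0$, but allow $m$ to be negative. Set $\Gamma=\diag(1+\xi_0m,\,1-\xi_0m)$, where $3\sigma\xi_0=G_1-H_1$. Then $P(\Gamma)=6+O(m^2)$.

Pull the eigenvalue problem back to $\triangle$ by the map that is affine on each of the halves $\pm y\ge0$. This gives an analytic family of forms \cite[Chapter VII]{Ka}. The first eigenfunctions of $\triangle$ are smooth up to the boundary, so Hadamard's formula applies. The derivatives at $m=0$ of the two branches issuing from $k^2$ are the eigenvalues of
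\[
k^2\Bigl(\sigma\xi_0\diag(1,-1)+\tfrac23\E(hh^\top-ff^\top)\Bigr)=-k^2(1-2\tau)I .
\]
Here $\tau=4/\pi^2$. Hence
\[
P^2\mu_1=16\pi^2\bigl(1-(1-8/\pi^2)m+o(m)\bigr),
\]
which exceeds $16\pi^2$ for small $m<0$.
\end{proof}

\appendix
\section{Computation for the cubic trial spaces (Proposition~\ref{p:poly})}\label{a:poly}

Write $\Gamma_0=[g_0,g_1,g_2]$. There is a $3\times3$ matrix $\mathsf K$ such that $K([g])=[\mathsf Kg]$. The expressions for $\mathsf K$, $M$ and $L$ below follow by inserting \eqref{e:I} and \eqref{e:II} into \eqref{e:mom}. Throughout, $0\le w\le r^2$.

Put $\delta=\det\Gamma_0=g_0^2-g_1^2q^2-g_2^2w$. By Lemma~\ref{l:per},
\[
\tr(T\Gamma_0^{-1})=\frac{3\bigl((3+r)g_0-g_1q^2-(2+6\chi)g_2w\bigr)}{(9-2r+w+8w\chi)\,\delta}.
\]
Since $g_0>0$, the first assertion of Proposition~\ref{p:poly} follows once we show that
\begin{equation}\label{e:Delta}
\begin{gathered}
\delta\ge1+0.8r,\qquad\chi(8\delta+18g_2)\ge1,\\
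\Delta:=(9-2r+w)\delta-3\bigl((3+r)g_0-g_1q^2-2g_2w\bigr)+w\ge0,
\end{gathered}
\end{equation}
with $\Delta>0$ for $r>0$.

\subsection{Region (I)}
Here $L=[d-1+\frac{97}{30}r,\,-\frac{49}{30},\,\frac{16}{15}]$, and
\[
\mathsf K=\begin{pmatrix}k_0&-(7.04014+9.66r)q^2&(3.92662+5.76r)w\\
-5.45347-9.66r&k_1&-4.90667w\\
6.63329+8.46667r&-4.25333q^2&k_2\end{pmatrix},
\]
where
\begin{align*}
k_0&=4.23399+17.14340r+15.22r^2-0.55667w,\\
k_1&=3.43399+13.93006r+15.22r^2-2.99667w,\\
k_2&=4.23399+11.21006r+6.14667r^2+2.58333w .
\end{align*}
The mass matrix is given by
\begin{align*}
\tfrac{\pi^2}2M=[\,&4.23163+19.98618r+20.10320r^2+0.65954r^3+(5.49601+5.55479r)w,\\
&{-2.52293}-8.96231r+0.65954r^2-3.32363w,\\
&9.51207+20.57918r+4.30002r^2+3.96554w\,].
\end{align*}
The coefficients $5.76$, $9.66$ and $15.22$ are exact. The components of $F=[F_0,F_1,F_2]$ and $E=[E_0,E_1,E_2]$ have the following coefficients.
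\[
\begin{array}{c|rrr|rrr}
&F_0&F_1&F_2&E_0&E_1&E_2\\\hline
1&-\varepsilon&0.0117&-0.0003&0.780&-2.042&-0.331\\
r&0.3024&-2.3764&0.5097&0.820&-7.288&5.361\\
r^2&0.5813&15.8066&-1.3444&2.622&-5.814&3.804\\
r^3&-11.5257&24.3520&-6.8053&0.343&-6.302&1.334\\
r^4&-15.4560&0&0&9.217&0&0\\
w&-1.3313&0.9240&0.5835&0.872&-1.283&2.989\\
rw&10.1682&-7.6927&9.3453&3.839&5.823&-1.816\\
r^2w&20.0220&0&0&-10.399&0&0\\
w^2&-0.1670&0&0&0.503&0&0
\end{array}
\]

Since $F_0$ is concave in $w$ and $F_1,F_2$ are affine in $w$, it suffices to bound them at $w=0$ and $w=r^2$. There $(F_0+\varepsilon)/r$ is, respectively,
\[
0.3024+0.5813r-11.5257r^2-15.456r^3,\qquad0.302-0.750r-1.357r^2+4.399r^3 .
\]
Both exceed $0.16$ on $[0,\frac18]$; for the first, use concavity. Next,
\[
-0.1\le0.01-2.38r+15.8r^2\le F_1\le0.1,\qquad|F_2|\le0.1 .
\]
Termwise estimates give $E_0\ge0.77$ and $|E_1|,|E_2|\le3.2$. By \eqref{e:eig}, this proves (a).

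For \eqref{e:Delta}, expansion gives
\[
\delta=1+1.2r-0.3625r^2+2.72r^3-2.56r^4-(0.3399+3.08r-2.56r^2)w+0.09w^2\ge1+0.8r .
\]
Since $\omega\ge\frac34$, we have $\chi\ge\frac3{35}$, which gives the second inequality. Finally,
\[
\Delta\ge r(0.4-4.9125r+20.405r^2-28.48r^3+5.12r^4)+(3.17-20.15r)w .
\]
The first parenthesis decreases on $[0,\frac18]$ and exceeds $0.05$ at $\frac18$. The second is positive.

\subsection{Region (II)}
Here $L=[\frac13(25+29r),\,-1,\,3]$, and
\[
15\,\mathsf K=\begin{pmatrix}k_0&(14r-536)q^2&(738+490r)w\\4+14r&k_1&-550w\\1338+1282r&-358q^2&k_2\end{pmatrix},
\]
where
\begin{align*}
k_0&=\tfrac{3797}3+3660r+2074r^2+342w,\\
k_1&=\tfrac{3397}3+2600r+2074r^2+172w,\\
k_2&=\tfrac{3637}3+2634r+876r^2-286w .
\end{align*}
The mass matrix is given by
\begin{align*}
6300M=[\,&105130+407447r+310968r^2+24708r^3+(69846+31989r)w,\\
&71487+47328r+24708r^2-11457w,\\
&200273+312126r+76200r^2+12213w\,].
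\end{align*}
We now write $15F=[F_0,F_1,F_2]$ and $15E=[E_0,E_1,E_2]$.
\[
\begin{array}{c|rrr|rrr}
&F_0&F_1&F_2&E_0&E_1&E_2\\\hline
1&-30.44&54.63&21.00&255.17&-100.94&9.97\\
r&342.60&-484.41&-228.28&26.54&-289.81&475.26\\
r^2&-319.63&618.57&445.71&30.69&-906.36&813.59\\
r^3&-1369.71&1410.32&28.12&-421.60&3.85&-510.13\\
r^4&9.52&0&0&297.43&0&0\\
w&-192.58&-27.80&149.03&-53.29&239.72&393.19\\
rw&1243.34&-570.18&-196.04&875.36&426.76&223.95\\
r^2w&747.34&-414.80&-147.40&-503.73&-1.13&332.45\\
r^3w&-2.80&0&0&-87.48&0&0\\
w^2&-209.62&103.10&-0.10&95.08&26.45&80.93\\
rw^2&-119.70&0&0&282.53&0&0
\end{array}
\]

\emph{Positivity of $F$.} Put $\vartheta=12+120w$. By \eqref{e:eig}, it suffices to prove that $F_0\ge r\vartheta$ and $|F_1|,|F_2|\le\vartheta$.

Both $F_0-r\vartheta$ and $\vartheta-F_1$ are concave in $w$, so we check them on the three arcs that bound the region from above and below. On $w=0$ and on $w=r^2$ they are concave in $r$, and their endpoint values exceed the following numbers.
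\[
\begin{array}{c|cccc}
(r,w)&(\frac18,0)&(0.31,0)&(\frac18,\frac1{64})&(0.46,0.46^2)\\\hline
F_0-r\vartheta&3&0.5&2&11\\
\vartheta-F_1&5&5&8&12
\end{array}
\]
On the remaining arc, $r=0.31+0.71w$ with $w\le0.212$, they are bounded below by
\[
0.5+41w+78w^2-196w^3\qquad\text{and}\qquad6+147w-489w^2-296w^3 ,
\]
and both of these are positive.

In $\vartheta+F_1$, discard the positive $w^2$ term. What remains is affine in $w$, and it is convex in $r$ along $w=0$ and along $w=r^2$. Along $w=0$, at $r=\frac29$, its value exceeds $4.9$ and its slope has modulus below $1$. Along $w=r^2$, at $r=\frac14$, its value exceeds $1.4$ and its slope has modulus below $3$. The two tangent lines are positive on $[\frac18,0.46]$, so $\vartheta+F_1>0$.

Write $F_2=C_0(r)+wC_1$. Then $0\le C_1\le123$, and $C_0$ is convex with $C_0\ge-9$. For $r\le0.31$ we have $C_0\le0$. For $r\ge0.31$ we have $C_1\le75$ and
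\[
C_0\le-6+128(r-0.31)\le-6+91w .
\]
In both cases $|F_2|\le\vartheta$.

\emph{Positivity of $E$.} The coefficients of $w$ and $w^2$ in $E_0$ are positive on $[\frac18,0.46]$. Hence $E_0\ge255+26r-422r^3\ge225$. Termwise estimates give $|E_1|\le430$. The polynomial $E_2$ is positive and increases in both variables, so $E_2\le E_2(0.46,0.46^2)<480$. Since $0.46\cdot480<225$, this proves (b).

\emph{The inequalities \eqref{e:Delta}.} Expansion and $w\le r^2$ give
\begin{align*}
\delta&\ge1+1.24r-0.0917r^2+0.9384r^3-0.4624r^4-(0.68+0.73r)w\\
&\ge1+r(1.24-1.112r+0.725r^2)\ge1+0.8r .
\end{align*}
Thus $8\delta+18g_2\ge22.76$. From $\omega\ge0.38-0.42w$ and $w\le0.212$ we get $\chi\ge0.044$, which gives the second inequality. Finally, $\Delta\ge r\Delta_0+w(\Delta_1-1.3w)$, where
\begin{align*}
\Delta_0&=0.58-3.0953r+6.589r^2-6.0384r^3+0.9248r^4,\\
\Delta_1&=0.9233-3.0558r+2.7762r^2+3.2058r^3-1.0064r^4 .
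\end{align*}
These coefficients are exact. On $[0,0.46]$ the polynomial $\Delta_0$ decreases, and $\Delta_0(0.46)>0.004$. The polynomial $\Delta_1$ is convex there, with $\Delta_1(0.36)>0.315$ and $|\Delta_1'(0.36)|<0.01$. Hence $\Delta_1>0.31>1.3w$, and $\Delta>0$. \qed

\section{Computation for the cap (Lemma~\ref{l:cap})}\label{a:cap}

The triangular distribution has moments
\[
\E y^n=\frac{2}{(n+1)(n+2)}\sum_{0\le i\le n/2}y_0^{\,n-2i}.
\]
Consequently, for real $\nu$,
\[
\E\cos\nu y=\sum_{i\ge0}z^i\sum_{j\ge i}\frac{2(-\nu^2)^j}{(2j+2)!},\qquad
\E\sin\nu y=y_0\sum_{i\ge0}z^i\sum_{j\ge i}\frac{2\nu(-\nu^2)^j}{(2j+3)!}.
\]
We need $\nu\le4\pi/3$. For $i\ge2$ the inner sums are then alternating with decreasing terms, so each is bounded by its first term. The quantities to be estimated are $\tau=\E\cos3\phi$ and
\begin{align*}
\E f_1&=\E(2\cos\phi-\cos2\phi),&\E f_2&=\E(2\sin\phi+\sin2\phi),\\
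G_1&=\E(2\cos\phi+\cos2\phi+\cos4\phi),&G_2&=\E(2\sin\phi-\sin2\phi+\sin4\phi),\\
H_1&=\E(4\cos\phi-4\cos2\phi-\cos4\phi),&H_2&=\E(4\sin\phi+4\sin2\phi-\sin4\phi).
\end{align*}
At $z=1$ we have $\E\cos\nu y=(\sin\nu)/\nu$, which gives $G_1=H_1$. Hence $(G_1-H_1)/(1-z)$ is also an entire function of $z$. The Taylor coefficients are as follows. The last column bounds the sum of the moduli of the omitted coefficients.
\[
\begin{array}{c|rrrrr|l}
&1&z&z^2&z^3&z^4&\text{tail}\\\hline
\tau&0.40528&-0.59472&0.22775&-0.04283&0.00486&0.0005\\
\E f_1&1.1399&0.1399&-0.0429&0.0039&-0.0002&0.0001\\
\E f_2/y_0&1.2209&-0.1754&0.0160&-0.0010&0.0000&0.0001\\
G_1&2.6787&-1.3213&0.6892&-0.2261&0.0461&0.008\\
H_1&0.7409&1.7409&-0.8179&0.2377&-0.0467&0.008\\
(G_1-H_1)/(1-z)&1.9378&-1.1245&0.3826&-0.0813&0.0115&0.002\\
G_2/y_0&0.6769&-0.7193&0.3908&-0.1060&0.0178&0.003\\
H_2/y_0&2.9858&0.1932&-0.3427&0.1031&-0.0177&0.003
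\end{array}
\]
The inequality $\tau\ge0$ follows from the closed form $\tau=2(1+\cos\pi y_0)/(\pi^2(1-z))$. For the bound on $|\E f|^2$, use $\E f_1\le1.14+0.14z$ and $\E f_2\le y_0(1.221-0.15z)$. For $G_2\le0.3$, use
\[
G_2\le y_0(0.68-0.68z+0.28z^2),
\]
whose right side is at most $0.292$ on $[0,1]$. The remaining bounds follow directly from the table for $0\le z\le1$. \qed

\end{document}
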